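\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\X{\mathcal{X}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\LP{\mathcal{LP}_+}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{Tr}

\title{Reflection positivity and the spectral action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all even $C^2$ functions $f$ for which the spectral action $\tr f(D)$ of gauge networks on the four-dimensional lattice is reflection positive. For any gauge group $U(N)$, positivity holds on all large lattices if and only if $e^{-8f(x)}$ is a Laguerre--P\'olya function of $x^2$ with negative zeros. Equivalently, the Boltzmann weight is Wilson's weight times a product of fermion determinants with integer multiplicities. In the presence of a Higgs field the multiplicities have to be even.

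Positivity thus reduces the free function in the spectral action to a quartic polynomial and a discrete set of masses, and it excludes cutoff functions. The last conclusion persists in the continuum: no Chamseddine--Connes action with a non-zero even Schwartz cutoff is reflection positive, whatever local counterterms are added.
\end{abstract}
\maketitle

\section{Introduction}

We study when the spectral action, taken as it stands and without truncation, can be the Euclidean action of a unitary quantum theory. The answer relates noncommutative geometry and lattice gauge theory to the classical theory of entire functions with real zeros.

\smallskip

The spectral action of Chamseddine and Connes \cite{CC} is the functional $\tr f(D)$ of the Dirac operator of a spectral triple. Its asymptotic expansion on an almost-commutative manifold gives the bosonic Lagrangian of the Standard Model coupled to gravity \cite{CCM}. The function $f$ is not specified by the geometry, and one usually takes it to be a cutoff. The gauge networks of Marcolli and van Suijlekom \cite{MvS} provide a setting in which the corresponding path integral exists. There the manifold is replaced by a quiver, represented in finite spectral triples, and $e^{-\tr f(D)}$ is a density with respect to Haar measure; see also \cite{PS1}. For a lattice and $f(x)=x^4$ they obtain the Wilson action.

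\smallskip

A Euclidean path integral leads to a Hilbert space and a Hamiltonian through {\em reflection positivity} \cite{OSch}. This property is known for the Wilson action and for lattice fermions \cite{OSei, SS}. Our main result is that, among spectral actions, these are the only sources of reflection positivity. Namely, the lattice spectral action is reflection positive in large volumes if and only if
\begin{equation}\label{eq:intro}
e^{-8f(x)} = C\, e^{cx^2-bx^4}\prod_j \Big(1+\frac{x^2}{m_j^2}\Big)e^{-x^2/m_j^2};\qquad \Big(b\geq 0,\ m_j>0,\ \sum_j m_j^{-4}<\infty\Big).
\end{equation}
Each factor in the product is the determinant of one staggered fermion of mass $m_j$, and the quartic term is the limit of infinitely many infinitely heavy ones. The idea that bosonic actions are induced by matter goes back to Sakharov \cite{Sak}, and appears for the spectral action in \cite{AL}. Here it is a consequence of positivity. We only assume that $f$ is twice continuously differentiable, and we keep the gauge group and the lattice spacing fixed.

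\smallskip

The closest earlier classifications concern free fields. Arici, Becker, Ripken, Saueressig and van Suijlekom \cite{ABRSS} determined the reflection positive covariances that are rational functions of the Laplacian, and Handrack and Salmhofer \cite{HS} did the same for the Dirac operator. The first of these papers leaves open both interacting theories and non-local actions such as those of noncommutative geometry. For interacting lattice systems, Jaffe and Janssens \cite{JJ} characterize the actions $S$ for which $e^{-\beta S}$ is reflection positive for all $\beta\geq0$ at once. A criterion of that type cannot detect the product in \eqref{eq:intro}, because the multiplicities are integers. Integrality conditions of a similar kind occur in Le Jan's recent work on loop soups \cite{LJ}, and are expected from the discussion of fractional powers of the staggered determinant in \cite{BGS}. In the continuum, the unusual decay of the spectral action at high momenta was found in \cite{ILV, KLV}.

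\smallskip

In Section \ref{sec:setup} we define reflection positivity for the lattice spectral action, state the classification, and give examples. In Section \ref{sec:det} we show that the functions \eqref{eq:intro} are reflection positive. This is the easy direction, and it rests on known properties of lattice fermions.

\smallskip

In Section \ref{sec:electric} we begin the proof of the converse. We test positivity on weak electric fields in a flat background, which shows that certain averages of a derivative of $f$ are Pick functions. This use of the moment problem is modelled on the proof of Loewner's theorem in \cite{BS}. By varying the background and the size of the lattice we undo the averaging, and find that $f$ has an analytic continuation.

\smallskip

In Section \ref{sec:boundary} we use the gauge transformations next to the reflection planes. They produce Fourier series with non-negative coefficients, to which Pringsheim's theorem applies. This shows that the singularities of $f$ come from zeros of $e^{-8f}$ of integer order. The mechanism is the one behind Calabi's theorem \cite{Cal} that only integer multiples of the Fubini--Study metric are projectively induced, and the outcome resembles the classification of totally positive sequences \cite{AESW}.

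\smallskip

In Section \ref{sec:cont} we show that the failure of positivity for cutoff functions is not a lattice effect. We end with some questions that our results leave open.

\section{Gauge networks and reflection positivity}\label{sec:setup}

\subsection{The twisted Dirac operator on a lattice}
Let $\Gamma=\prod_{\mu=0}^3\Z/n_\mu\Z$ be a periodic lattice of spacing one, with all $n_\mu$ even and at least $4$. We write $T=n_0$ and let the time $t=x_0$ run from $1-T/2$ to $T/2$. A representation of the quiver $\Gamma$ with $(M_N(\C),\C^N)$ at every vertex is a family of unitaries $L_{x,\mu}\in U(N)$, one for each edge from $x$ to $x+\hat\mu$. On $\ell^2(\Gamma,\C^N)$ put
$$
(\tau_\mu\psi)(x+\hat\mu)=L_{x,\mu}\psi(x);\qquad \nabla_\mu=\frac{1}{2i}(\tau_\mu-\tau_\mu^*).
$$
We insert a minus sign in $\tau_0$ on the edges leaving $t=T/2$, so that spinors are antiperiodic in time. The twisted Dirac operator of \cite[Section 4.2]{MvS} is
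$$
D_{\Gamma,L}=\sum_\mu\gamma_\mu\otimes\nabla_\mu+\gamma\otimes\Phi ,
$$
where the $\gamma_\mu$ are hermitian gamma matrices, $\gamma$ is the grading, and $\Phi=(\Phi_x)_x$ is the family of finite Dirac operators at the vertices.

We consider two models. In the {\em gauge model} $\Phi=0$. In the {\em gauge--Higgs model} the $\Phi_x$ are arbitrary hermitian $N\times N$ matrices. We do not require the $L_{x,\mu}$ to intertwine them, since that would freeze the Higgs field \cite{PS2}.

The gamma matrices can be removed in the usual way \cite{KS}. Set
$$
\eta_\mu(x)=(-1)^{x_0+\cdots+x_{\mu-1}},\qquad \eps(x)=(-1)^{x_0+\cdots+x_3},\qquad D_\mu=\eta_\mu\nabla_\mu,\qquad D=\sum_\mu D_\mu+\eps\Phi .
$$
Conjugation by $\gamma_0^{x_0}\cdots\gamma_3^{x_3}$ turns $D_{\Gamma,L}$ into $1\otimes\sum_\mu D_\mu+\gamma\otimes\eps\Phi$. As $\eps$ anticommutes with each $D_\mu$, this operator is equivalent to two copies of $D\oplus(-D)$. Hence only the even part of $f$ contributes to the spectral action, and from now on $f$ is real and even. The Boltzmann weight is
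\begin{equation}\label{eq:weight}
W=e^{-\tr f(D_{\Gamma,L})}=\exp\Big(-\tfrac12\tr\Psi(D^2)\Big);\qquad \Psi(u):=8f(\sqrt u).
\end{equation}
In the gauge model $\|D\|\leq4$, and the spectrum of $D$ is symmetric about zero.

\subsection{Reflection positive spectral actions}
The reflection $\theta:t\mapsto1-t$ exchanges the half $\Gamma_+=\{1\leq t\leq T/2\}$ with its complement. Edges joining the two halves will be called {\em crossing edges}. Their endpoints in $\Gamma_+$ form the set $\partial=\{t=1\}\cup\{t=T/2\}$.

Let $\X_+$ be the space of fields on $\Gamma_+$. For $U',U\in\X_+$, let $U'\vee U$ be the field on $\Gamma$ which equals $U$ on $\Gamma_+$, the mirror image of $U'$ on the other half, and $1$ on the crossing edges. In the mirror image, an edge whose orientation is reversed carries the inverse unitary. Every field on $\Gamma$ is gauge equivalent to one of the form $U'\vee U$.

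\begin{defn}\label{defn:rp}
The spectral action is {\rm reflection positive} on $\Gamma$ if
$$
K(U',U):=W(U'\vee U)
$$
is a positive kernel on $\X_+$, that is, if all matrices $(K(U_i,U_j))_{i,j}$ are positive semidefinite.
\end{defn}

Equivalently, $\iint\overline{G(U')}G(U)W(U'\vee U)\,dU'dU\geq0$ for all $G\in C_c(\X_+)$. This is positivity for reflections between lattice planes, in the form established for the Wilson action by the argument of \cite{OSei}; see also \cite{JJ}. The function $G$ need not be gauge invariant, so the sectors with static charges are included.

\begin{defn}
We denote by $\LP$ the set of entire functions
$$
\varphi(u)=C\,e^{cu-bu^2}\prod_j\Big(1+\frac u{m_j^2}\Big)e^{-u/m_j^2},
$$
where $C>0$, $c\in\R$, $b\geq0$, and $(m_j)$ is an empty, finite or infinite sequence of positive numbers, with repetitions allowed, such that $\sum_jm_j^{-4}<\infty$.
\end{defn}

These are the functions in the Laguerre--P\'olya class that are positive on $[0,\infty)$. We can now state the classification.

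\begin{thm}\label{thm:main}
Let $f\in C^2[-4,4]$ be even. For the gauge model the following are equivalent.
\begin{enumerate}
\item For some $N\geq1$ and some $n_*$, the spectral action is reflection positive on every $\Gamma$ with all $n_\mu\geq n_*$.
\item The spectral action is reflection positive for every $N$ and on every $\Gamma$.
\item There is a $\varphi\in\LP$ such that $e^{-8f(x)}=\varphi(x^2)$ for $|x|\leq4$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:higgs}
Let $f\in C^2(\R)$ be even. For the gauge--Higgs model, each of the conditions {\rm(1)} and {\rm(2)} holds if and only if there is a $\varphi\in\LP$ such that $e^{-4f(x)}=\varphi(x^2)$ for all $x\in\R$.
\end{thm}

A restriction of a positive kernel is positive. These functions are therefore also reflection positive when $M_N(\C)$ is replaced by any other finite-dimensional $*$-algebra acting on $\C^N$.

\subsection{Examples}

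\begin{ex}
If $f$ is entire, then $\varphi$ cannot have zeros. So an entire $f$ is reflection positive if and only if $f(x)=a_0+a_2x^2+a_4x^4$ with $a_4\geq0$. In the gauge model $\tr D^2$ is constant, so the quartic action of \cite{MvS} is the only non-trivial polynomial choice, up to normalization. The heat kernel cutoff $e^{-x^2/\Lambda^2}$ fails for every $\Lambda$.
\end{ex}

\begin{ex}
The function $f(x)=-\frac14\log\cosh\beta x$ is reflection positive in both models, for any $\beta>0$. Its masses form the Kaluza--Klein tower $(j+\frac12)\pi/\beta$.
\end{ex}

\begin{ex}
Let $\xi$ be the completed Riemann zeta function. The function $\xi(\frac12+x)$ is even, entire of order one, and positive on $\R$. By Hadamard factorization, the gauge model with $f(x)=-\frac18\log\xi(\frac12+x)$ is reflection positive if and only if the Riemann hypothesis holds. This is only a reformulation, similar to the one in \cite{Rem} for scattering amplitudes.
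\end{ex}

On a lattice of spacing $l$ the Dirac operator is $D_{\Gamma,L}/l$. For a fixed cutoff function we obtain the following.

\begin{corl}\label{corl:cutoff}
Let $f\in C^2(\R)$ be even, bounded and non-constant. For all sufficiently small $l$ and every $N$, the action $\tr f(D_{\Gamma,L}/l)$ of the gauge model violates reflection positivity on arbitrarily large lattices.
\end{corl}
\proof
Otherwise Theorem \ref{thm:main} applies along a sequence $l\to0$. The class $\LP$ is invariant under rescaling, and its members are determined by their values near zero. So $\Psi=-\log\varphi$ on all of $[0,\infty)$, and $\Psi''(u)=2b+\sum_j(u+m_j^2)^{-2}\geq0$. Since $\Psi$ is bounded and convex, $\Psi'(u)=-\int_u^\infty\Psi''$. This forces $b=0$. A mass $m_j$ would give $\Psi'(u)\leq-(u+m_j^2)^{-1}$, which is incompatible with boundedness. Hence $\Psi$ is constant.
\endproof

\section{Fermion determinants}\label{sec:det}
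We first prove that the conditions in Theorems \ref{thm:main} and \ref{thm:higgs} are sufficient. The following form of the reflection positivity of staggered fermions (cf.\ \cite{SS}) will also be needed for the converse.

\begin{prop}\label{prop:det}
For real $m\neq0$, the kernel $\det\big(1-iD(U'\vee U)/m\big)$ is positive on $\X_+$, in both models.
\end{prop}
\proof
Let $D_+(U)$ be the compression of $D$ to $\Gamma_+$, and let $P$ be the projection onto $\partial$. The reflection changes the signs of $\nabla_0$, $\eta_1,\eta_2,\eta_3$ and $\eps$. If we identify the two halves by $\theta$, then
$$
m-iD(U'\vee U)=\begin{pmatrix}m-iD_+(U)&-P/2\\ P/2& m+iD_+(U')\end{pmatrix}.
$$
Antiperiodicity ensures that both layers of $\partial$ enter with the same sign. With $G(U)=\frac12P(m-iD_+(U))^{-1}P$, the Schur complement formula gives
$$
\det(m-iD)=\overline{\det(m-iD_+(U'))}\,\det(m-iD_+(U))\,\det\big(1+G(U')^*G(U)\big).
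$$
The last factor is $\sum_k\tr\big((\wedge^kG(U'))^*\wedge^kG(U)\big)$, a sum of inner products. Finally, $D$ has even size, so dividing by $m$ multiplies the determinant by a positive number.
\endproof

\proof[Proof of sufficiency in Theorems \ref{thm:main} and \ref{thm:higgs}]
Products and pointwise limits of positive kernels are positive. In particular this holds for
$$
\det(1+D^2/m^2)=\det(1-iD/m)\det(1+iD/m).
$$
Up to a constant, $\tr D^2=\tr D_+(U')^2+\tr D_+(U)^2$, so $e^{c\tr D^2}$ is a positive kernel for every real $c$. For $b>0$, the heavy fermion limit (cf.\ \cite{HD})
$$
e^{-b\tr D^4}=\lim_{k\to\infty}\Big(\det(1+D^2/m^2)\,e^{-\tr D^2/m^2}\Big)^k;\qquad m^4=\frac k{2b},
$$
is a positive kernel as well. Hence so is $\det\varphi(D^2)$ for $\varphi\in\LP$, and this is the weight in Theorem \ref{thm:higgs}.

In Theorem \ref{thm:main} the weight is $\det\varphi(D^2)^{1/2}$. The spectrum of $D$ is now symmetric, so $\det(1+D^2/m^2)^{1/2}=\det(1-iD/m)$, and the same argument applies.
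\endproof

\section{Electric fields and analytic continuation}\label{sec:electric}
It remains to prove that condition (1) forces the stated form of $f$. If we restrict to fields $\mathrm{diag}(L,1,\ldots,1)$ and $\mathrm{diag}(\Phi,0,\ldots,0)$, the kernel $K$ becomes a positive multiple of the kernel for $N=1$. So we assume from now on that $N=1$ and that condition (1) holds. All lattices have $n_\mu\geq n_*$, and $\Phi=0$ until Section \ref{sec:integer}. Note that $\Psi$ is $C^1$ on $[0,16]$ and $C^2$ on $(0,16]$.

\subsection{Second variation at a flat gauge field}
For $a\in\R^3$, consider the reflection symmetric field with $L_{x,0}=1$ and $L_{x,j}=e^{-ia_j}$. The $D_\mu$ anticommute, and $D^2$ is diagonal on plane waves. Its eigenvalues are
\begin{equation}\label{eq:flat}
\sin^2q+E_p;\qquad E_p:=\sum_{j=1}^3\sin^2p_j,
\end{equation}
where $e^{iTq}=-1$ and $p$ runs over
$$
\cP=\{p\in(\R/2\pi\Z)^3: n_j(p_j-a_j)\in2\pi\Z\}.
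$$
For $n=(n_1,n_2,n_3)$ and a function $G$ on $[0,4]$, we define
$$
\langle G\rangle_{n,a}(u)=\frac1{|\cP|}\sum_{p\in\cP}\sin^2p_3\;G(u+E_p);\qquad(0\leq u\leq1).
$$
Observe that $\langle1\rangle_{n,a}=\frac12$. We also write $\Omega_r=\C\setminus\big((-\infty,0]\cup[r,\infty)\big)$.

\begin{prop}\label{prop:pick}
The function $H=\langle\Psi'\rangle_{n,a}$ extends holomorphically from $(0,1)$ to $\Omega_1$, with $\operatorname{Im}H\geq0$ in the upper half-plane. The extensions are locally bounded on $\Omega_1$, uniformly in $n$ and $a$.
\end{prop}
\proof
Suppose first that $\sin p_3\neq0$ for all $p\in\cP$, so that $\Psi$ is $C^2$ near the spectrum of $D^2$. Let $\eps_3=(-1)^{x_3}$, and multiply $L_{x,3}$ by $e^{i\eps_3\alpha_t}$, where $\alpha_t$ depends only on time. This replaces $D_3$ by
$$
\cos\alpha\;D_3+\sin\alpha\;V;\qquad V:=iD_3\eps_3.
$$
The operator $V$ is self-adjoint, anticommutes with all four $D_\mu$, and has square $D_3^2$. Therefore
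$$
D(\alpha)^2=D(0)^2+[D_0,\sin\alpha]V+[D_0,\cos\alpha]D_3.
$$
The mixed derivatives of the right-hand side with respect to $\alpha_s$ and $\alpha_t$ vanish for $s\neq t$. Its first derivatives at $\alpha=0$ are $[D_0,1_t]V$, where $1_t$ is the projection onto the layer $t$.

Let $\Psi'[u,u']$ denote the divided difference of $\Psi'$. If $M$ is hermitian with eigenvalues $u_i$, the Hessian of $\tr\Psi$ at $M$ is $B\mapsto\sum_{i,j}\Psi'[u_i,u_j]|B_{ij}|^2$, by \cite[Theorem V.3.3]{Bha}. The operator $V$ shifts all momenta by $\pi$, which preserves \eqref{eq:flat}, and multiplies by a number of modulus $|\sin p_3|$. The matrix elements of $[D_0,1_t]$ are $T^{-1}(\sin q-\sin q')e^{-i(q-q')t}$, up to an overall sign. For $S=-\log W$ and fixed $s\neq t$, we conclude that
$$
\lim_{T\to\infty}\frac{\partial^2S}{\partial\alpha_s\partial\alpha_t}(0)=\frac12\sum_{p\in\cP}\sin^2p_3\;J_p(s-t),
$$
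where
$$
J_p(k)=\iint\Psi'[\sin^2q+E_p,\sin^2q'+E_p]\,(\sin q-\sin q')^2\cos k(q-q')\,\frac{dq\,dq'}{(2\pi)^2}.
$$

Put $g(q)=\Psi'(\sin^2q+E_p)$ and $g_k=\int g(q)\cos2kq\,\frac{dq}{2\pi}$. We claim that
\begin{equation}\label{eq:J}
J_p(k)+J_p(k+1)=2(g_k-g_{k+1});\qquad(k\geq1).
\end{equation}
Both sides are linear in $\Psi'$, continuous for the $C^1$ norm, and zero on constants. So it suffices to take $g(q)=\cos2jq$ with $j\geq1$. In the variables $v=q+q'$ and $w=q-q'$, the integrand of $J_p(k)$ is then
$$
-2\,\sin jv\,\cot\tfrac v2\,\cdot\,\sin jw\,\tan\tfrac w2\,\cos kw .
$$
The mean of $\sin jv\cot\frac v2$ is $1$, and $\tan\frac w2\,(\cos kw+\cos(k+1)w)=\sin(k+1)w-\sin kw$. Thus both sides of \eqref{eq:J} equal $\delta_{j,k}-\delta_{j,k+1}$.

We now use positivity. For any $U_0$, the kernel $K(U',U)-K(U',U_0)K(U_0,U)/K(U_0,U_0)$ is positive. Differentiating it once in each argument at the flat field $U_0$ shows that the matrix $-\partial^2S/\partial\alpha_{1-s}\partial\alpha_t$, with $1\leq s,t\leq T/2$, is positive semidefinite. Hence the bounded sequence
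$$
C(k)=-\frac1{2|\cP|}\sum_{p\in\cP}\sin^2p_3\;J_p(k)
$$
has a positive semidefinite Hankel matrix $(C(s+t-1))_{s,t\geq1}$. By Hamburger's theorem $C(k)=\int\rho^{k-1}d\nu(\rho)$ for $k\geq1$, where $\nu$ is a positive measure. Boundedness of $C$ confines $\nu$ to $[-1,1]$.

Let $h_k=\int H(\sin^2q)\cos2kq\,\frac{dq}{2\pi}$. Then $h_k\to0$, and \eqref{eq:J} gives
$$
h_{k+1}-h_k=\int\rho^{k-1}(1+\rho)\,d\nu(\rho);\qquad(k\geq1).
$$
Sum these identities over $k$, taking consecutive terms in pairs. Monotone convergence shows that $\tilde\nu=\frac{1+\rho}{1-\rho}\nu$ is a finite measure on $(-1,1)$ of mass $-h_1$. Dominated convergence then gives $h_k=-\int\rho^{k-1}d\tilde\nu$ for all $k\geq1$. By Abel summation of the Fourier series,
$$
H(u)=h_0-2\int\frac{1-2u-\rho}{(1-\rho)^2+4\rho u}\,d\tilde\nu(\rho);\qquad(0<u<1).
$$
The denominator has no zeros on $[-1,1]\times\Omega_1$, so this formula extends $H$ to $\Omega_1$. The fraction is a M\"obius function of $u$ with determinant $-2(1-\rho^2)\leq0$, which gives the sign of $\operatorname{Im}H$. The uniform bound follows from $|h_0|,|h_1|\leq\sup|\Psi'|$. The remaining values of $a$ are covered by continuity and Vitali's theorem.
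\endproof

\subsection{Removing the average over momenta}
A single average $\langle G\rangle_{n,a}$ is far from determining $G$. The whole family, however, determines it up to a polynomial.

\begin{lma}\label{lma:deconv}
Let $G\in C[0,4]$.
\begin{enumerate}
\item If the functions $\langle G\rangle_{n,a}$ extend holomorphically to $\Omega_1$, with local bounds that are uniform in $n$ and $a$, then $G$ extends holomorphically from $(0,4)$ to $\Omega_4$.
\item If all $\langle G\rangle_{n,a}$ vanish, then $G$ is a polynomial.
\end{enumerate}
\end{lma}
\proof
Let $\cE$ be the space of holomorphic functions on $\Omega_1$ in case (1), and the zero space in case (2). Let $\cV$ be the set of compactly supported distributions $\kappa$ on $(0,1)^3$ for which the distribution
$$
u\mapsto\int\kappa(e)\,G(u+e_1+e_2+e_3)\,de
$$
on $(0,1)$ is the restriction of an element of $\cE$. This is a vector space. It is stable under each $\partial/\partial e_j$, because $\cE$ is stable under $d/du$.

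Call $r\in(2\Z)^3$ allowed if each $r_j$ is zero or satisfies $|r_j|\geq n_*$. Taking $n_j=|r_j|$ whenever $r_j\neq0$, we have
$$
\int_{[0,2\pi]^3}e^{ir\cdot a}\langle G\rangle_{n,a}(u)\,da=\int_{[0,2\pi]^3}e^{ir\cdot p}\sin^2p_3\;G(u+E_p)\,dp .
$$
These functions lie in $\cE$ and are locally bounded uniformly in $r$. So the right-hand side stays in $\cE$ if $e^{ir\cdot p}$ is replaced by an absolutely convergent Fourier series with allowed frequencies.

Fix $k\geq n_*/2$. For $\chi\in C_c^{k+2}(0,1)$, the function $\chi^{(k)}(\sin^2p)\,|\sin2p|$ is even, $\pi$-periodic and $C^2$. It is orthogonal to $\cos2jp$ for $0\leq j<k$, since $\cos 2jp$ is a polynomial of degree $j$ in $\sin^2p$. A product of three such functions is therefore a Fourier series of the required kind. Substituting $e_j=\sin^2p_j$ we find
$$
\chi_1^{(k)}\otimes\chi_2^{(k)}\otimes e_3\chi_3^{(k)}\in\cV;\qquad(\chi_j\in C_c^{k+2}(0,1)).
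$$
The identity $\chi^{(k)}=(e\chi^{(k)})'-e(\chi')^{(k)}$ removes the weight $e_3$. Thus $\chi_1^{(k)}\otimes\chi_2^{(k)}\otimes\chi_3^{(k)}\in\cV$ for all $\chi_j\in C_c^{k+3}(0,1)$.

Any Dirac mass $\delta_y$ in $(0,1)$ can be written as $\chi^{(k+5)}+\tilde\chi$ with $\chi,\tilde\chi\in C_c^{k+3}(0,1)$. Indeed, take for $\chi$ a smooth cutoff of $(e-y)_+^{k+4}/(k+4)!$. It follows that $\delta_{y_1}^{(k)}\otimes\delta_{y_2}^{(k)}\otimes\delta_{y_3}^{(k)}\in\cV$. In other words, $G^{(3k)}(\cdot+y)\in\cE$ for every $y\in(0,3)$.

This proves (2). In case (1), the domain $\Omega_1$ is simply connected, so $G$ extends from $(y,y+1)$ to $\Omega_1+y$. The extensions for nearby values of $y$ agree on a real interval, hence in both half-planes, and these domains cover $\Omega_4$.
\endproof

Together with Proposition \ref{prop:pick}, this gives the continuation we were after.

\begin{corl}\label{corl:analytic}
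The function $\Psi$ extends holomorphically from $(0,4)$ to $\Omega_4$.
\end{corl}

\section{Gauge transformations at the reflection planes}\label{sec:boundary}
So far we have used only the second variation of the action. We now use the full weight.

The group $U(1)^\partial$ acts on $\X_+$ by gauge transformations, and $K(gU',gU)=K(U',U)$. Up to a gauge transformation, $U'\vee gU$ is obtained from $U'\vee U$ by multiplying the crossing edge at each $x\in\partial$ by $g_x^{\pm1}$. Let $\G$ be either $U(1)^\partial$, or the circle of elements equal to $z$ on a given subset of $\partial$ and to $1$ elsewhere.

We need Pringsheim's theorem in the following form \cite[Theorem 7.1.1]{Luk}. If a continuous function on the unit circle has non-negative Fourier coefficients and is analytic near $z=1$, then its Fourier series converges in an annulus $r_-<|z|<r_+$ containing the circle. For the largest such annulus, each of $r_\pm$ that lies in $(0,\infty)$ is a singular point.

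\begin{lma}\label{lma:fourier}
Let $k$ be a continuous positive kernel on $\X_+$ with $k(gU',gU)=k(U',U)$, and let $U\in\X_+$.
\begin{enumerate}
\item The function $g\mapsto k(U,gU)$ on $\G$ has non-negative Fourier coefficients.
\item If it is real analytic near $g=1$, then $g\mapsto k(U',gU)$ is real analytic on $\G$ for every $U'$.
\item If $\G$ is a circle and $k(U,zU)$ continues analytically from $z=1$ along $(0,\infty)$, then $k(U',zU)$ extends holomorphically to $\C^*$ for every $U'$.
\end{enumerate}
\end{lma}
\proof
For a character $\chi$ of $\G$, the Fourier coefficient
$$
c_\chi(U',U)=\int k(U',gU)\overline{\chi(g)}\,dg=\iint k(g'U',gU)\chi(g')\overline{\chi(g)}\,dg'dg
$$
is again a positive kernel. This proves (1), and gives $|c_\chi(U',U)|^2\leq k(U',U')\,c_\chi(U,U)$. In case (2), Pringsheim's theorem applied to each coordinate circle shows that $c_\chi(U,U)$ decays exponentially in $\chi$. In case (3), it shows decay faster than any exponential. The inequality transfers both properties to $c_\chi(U',U)$.
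\endproof

\subsection{Holonomy around the time circle}
By Corollary \ref{corl:analytic}, the function $\phi=e^{-8\Psi}$ is holomorphic and without zeros on $\Omega_4$.

\begin{prop}\label{prop:entire}
The function $\phi$ extends to an entire function whose zeros are real and negative.
\end{prop}
\proof
Let $U$ be the flat field of Section \ref{sec:electric}, and let $z$ act on the layer $t=1$. The field $U\vee zU$ is flat, and $D^2$ has the eigenvalues \eqref{eq:flat} with $e^{iTq}=-z$. They are unchanged when any of the four momenta is shifted by $\pi$. Write $\cP'$ for $\cP$ modulo such shifts, and put
$$
w=e^{2iq},\qquad\sigma(w)=\sin^2q=\tfrac14(2-w-w^{-1}),\qquad\Theta(u)=\prod_{p\in\cP'}\phi(u+E_p).
$$
Then \eqref{eq:weight} becomes
\begin{equation}\label{eq:polyakov}
K(U,zU)=\prod_{w^{T/2}=-z}\Theta(\sigma(w)).
\end{equation}
The function $\Theta$ is holomorphic and without zeros on $\Omega_1$. The map $\sigma$ sends $\C\setminus\R$ onto $\Omega_1$, the positive axis onto $(-\infty,0]$, and the negative axis onto $[1,\infty)$.

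\smallskip
{\it Step 1: $\Theta(u)\Theta(1-u)$ is entire.} Take $T/2$ even. For $z\notin(-\infty,0]$ none of the roots $w$ in \eqref{eq:polyakov} is real, so the product is holomorphic there. By Lemma \ref{lma:fourier}(3) it extends to $\C^*$.

Now put $z=-w^{T/2}$, with $w$ near a point $w_0>0$. All roots other than $\pm w$ stay away from the real axis, and contribute holomorphic factors without zeros. Since $\sigma(-w)=1-\sigma(w)$, the function $\Theta(\sigma(w))\Theta(1-\sigma(w))$ extends across $w_0$. If $w_0\neq1$, then $\sigma$ is a local coordinate. If $w_0=1$, the extension is invariant under $w\mapsto w^{-1}$, and so is again a holomorphic function of $\sigma$. Thus $\Theta(u)\Theta(1-u)$ extends across $(-\infty,0]$, and by symmetry across $[1,\infty)$.

\smallskip
{\it Step 2: $\phi$ is meromorphic.} Take $n_1=n_2=n_3=\ell$ with $\ell\equiv2\bmod4$, and $0<a_j<\pi/\ell$. The smallest and largest values of $E_p$ are
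$$
E_-=\sum_j\sin^2a_j,\qquad E_+=\sum_j\cos^2(\pi/\ell-a_j),
$$
and each is attained exactly once on $\cP'$. Let $I=(u_-,u_+)$ be the largest interval containing $(0,4)$ across which $\phi$ extends meromorphically, and suppose that $I\neq\R$. As $E_-+E_+$ is not constant in $a$, we can arrange that $u_--E_-\neq1+E_+-u_+$. Let $u_0$ be the larger of these two numbers. It is finite and negative.

Consider the arguments $u_0+E_p$ and $1-u_0+E_p$ of the factors in $\Theta(u_0)\Theta(1-u_0)$. The first ones lie in $[u_-,3)$ and the second ones in $(1,u_+]$. By the choice of $u_0$, exactly one of them is an endpoint of $I$. Dividing $\Theta(u)\Theta(1-u)$ by all the other factors extends $\phi$ meromorphically across this endpoint, a contradiction.

\smallskip
{\it Step 3: $\phi$ has no poles.} Suppose that $y$ is a pole. At $u=y-E_-$ the factor $\phi(u+E_-)$ has a pole. The other factors of $\Theta(u)\Theta(1-u)$ have the arguments $y+E_p-E_-$ with $p\neq a$, and $1-y+E_p+E_-$. Writing $p=a+k$ we have
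$$
E_p-E_-=\sum_j\sin k_j\,\sin(k_j+2a_j),\qquad E_p+E_-=3-\sum_j\cos k_j\,\cos(k_j+2a_j).
$$
In the first expression some $\sin k_j$ is non-zero. In the second, $\cos k_j\neq0$ because $\ell\equiv2\bmod4$. So all these arguments are non-constant analytic functions of $a$, and for almost every $a$ they avoid the countably many zeros of $\phi$. The pole is then not cancelled, contrary to Step 1.

\smallskip
{\it Step 4: the zeros are negative.} They are real, and $\phi>0$ on $[0,4]$. Take $T/2$ odd and $a=0$. The product \eqref{eq:polyakov} is holomorphic on $\C^*$, now that $\phi$ is entire. Its Laurent coefficients are non-negative, so it is positive for $z>0$. Every $w<0$ occurs as a root for some $z>0$. Hence $\Theta$, and with it the factor $\phi(u)$ coming from $p=0$, has no zeros in $[1,\infty)$.
\endproof

The growth of $\phi$ is controlled by the Pick property.

\begin{prop}\label{prop:form}
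On $[0,4]$ the function $\Psi$ coincides with
\begin{equation}\label{eq:psi0}
\Psi_0(u)=c_0+c_1u+bu^2-\sum_j\mu_j\Big(\log\Big(1+\frac u{m_j^2}\Big)-\frac u{m_j^2}\Big),
\end{equation}
where $b\geq0$, the $m_j>0$ are distinct, the $8\mu_j$ are positive integers, and $\sum_j\mu_jm_j^{-4}<\infty$.
\end{prop}
\proof
Let $-m_j^2$ be the zeros of $\phi$ and $8\mu_j$ their orders. The continuation $-\phi'/8\phi$ of $\Psi'$ has simple poles at these points, with residues $-\mu_j$. So $H=\langle\Psi'\rangle_{n,a}$ is a meromorphic Pick function. Recall Nevanlinna's representation
$$
H(u)=c+\beta u+\int\Big(\frac1{y-u}-\frac y{1+y^2}\Big)d\lambda(y);\qquad\beta\geq0,\quad\int\frac{d\lambda(y)}{1+y^2}<\infty .
$$
In our case $\lambda$ is the sum of the masses $\mu_j|\cP|^{-1}\sin^2p_3$ at the points $-m_j^2-E_p$. Hence $\sum_j\mu_jm_j^{-4}<\infty$, and
$$
R(u)=\Psi'(u)-\sum_j\mu_j\Big(\frac1{m_j^2}-\frac1{u+m_j^2}\Big)
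$$
extends to an entire function. Subtracting the pole terms from the representation shows that $\langle R\rangle_{n,a}$ is affine with slope $\beta\geq0$, for all $n$ and $a$. By Lemma \ref{lma:deconv}(2), applied to $R''$, the function $R$ is a polynomial. The average $\langle R\rangle_{n,a}$ has the same degree as $R$ and half its leading coefficient. Thus $R(u)=c_1+2bu$ with $b\geq0$.
\endproof

\subsection{Strong gauge fields}
Flat fields only probe $\Psi$ on $[0,4]$. The rest of the spectrum is reached by putting a flat field on one side of the reflection and an arbitrary field on the other.

\begin{prop}\label{prop:strong}
We have $\Psi=\Psi_0$ on $[0,16]$.
\end{prop}
\proof
Let $[0,u_1]$ be the largest interval on which $\Psi=\Psi_0$, and suppose that $4\leq u_1<16$. Choose $T$ divisible by $4$ with $(4-2/T)^2>u_1$. For $g\in\G=U(1)^\partial$, let $D(U',g)$ be the operator of the field $U'\vee1$ with its crossing edges twisted by $g$. By \eqref{eq:flat} we have $\|D(1,1)\|^2<4$. So $K(1,g1)$ is given by $\Psi_0$ for $g$ near $1$, and is analytic there. By Lemma \ref{lma:fourier}(2), the function
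$$
\Delta(g)=\tr(\Psi-\Psi_0)\big(D(U',g)^2\big)
$$
is real analytic on $\G$ for every $U'$.

We claim that there are $U'$, $g_0$ and $g_1$ with
\begin{equation}\label{eq:cross}
\|D(U',g_0)\|^2<u_1<\|D(U',g_1)\|^2.
\end{equation}
The set of $U'$ for which a $g_0$ exists is open and contains $U'=1$. The set for which a $g_1$ exists is also open. It contains the field for which all nearest neighbour entries of $D_+(U')$ equal $\frac12$, because testing on a constant vector gives $\|D_+(U')\|\geq4-2/T$. Since $\X_+$ is connected, it suffices to show that the two sets cover it.

If $U'$ lies in neither set, then $\det(\sqrt{u_1}-D(U',g))=0$ for all $g$. Take $g=z$ on the layer $t=1$. In the expansion of the determinant, one of the extreme powers $z^{\pm n_1n_2n_3}$ comes from the permutations that move all of the layer $t=0$ to $t=1$ and move no vertex back. Layer by layer, such a permutation has to move every vertex one step forward in time. It is unique and its contribution is non-zero. This contradiction proves \eqref{eq:cross}.

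For this $U'$ the function $\Delta$ vanishes near $g_0$, hence everywhere. Pass from $g_0$ to $g_1$ by changing one coordinate at a time. Some step starts with $\|D\|^2\leq u_1$ and ends with $\|D\|^2=u_2>u_1$. During this step only one edge changes, so $D$ changes by a matrix with at most one positive eigenvalue. By Weyl's inequality, at most one eigenvalue of $D$ exceeds $\sqrt{u_1}$. The spectrum is symmetric, so $0=\Delta=2(\Psi-\Psi_0)(\|D\|^2)$ throughout the step. Hence $\Psi=\Psi_0$ on $[u_1,u_2]$, contrary to the choice of $u_1$.
\endproof

\subsection{Integrality of the multiplicities}\label{sec:integer}
The denominator $8$ in the $\mu_j$ is due to the degeneracy of the spectrum for flat fields. We remove it by varying a single edge in a generic field. In this subsection a Higgs field is allowed, provided that $\Psi=\Psi_0$ on $[0,\infty)$.

Fix an edge $e$ from $t=0$ to $t=1$. Given a field on $\Gamma$, let $D(z)$ and $W(z)$ be the Dirac operator and the weight after multiplying $L_e$ by $z\in U(1)$. For real $m\neq0$ put
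$$
d_m(z)=\det(1-iD(z)/m),
$$
which is a linear combination of $z^{-1}$, $1$ and $z$.

\begin{lma}\label{lma:residue}
For every field and every $z_0\in\C^*$, the number
$$
\frac12\sum_j\mu_j\big(\operatorname{ord}_{z_0}d_{m_j}+\operatorname{ord}_{z_0}d_{-m_j}\big)
$$
is an integer.
\end{lma}
\proof
By \eqref{eq:weight} and \eqref{eq:psi0}, there is a Laurent polynomial $Q$ such that, on the unit circle,
\begin{equation}\label{eq:edge}
W(z)=e^{Q(z)}\prod_j\Big(d_{m_j}(z)\,d_{-m_j}(z)\,e^{-\tr D^2/m_j^2}\Big)^{\mu_j/2}.
\end{equation}
Here $\tr D^2$ does not depend on $z$. The expression in brackets is $1+O(m_j^{-4})$, locally uniformly on $\C^*$.

For a symmetric field $U\vee U$, Proposition \ref{prop:det} and Lemma \ref{lma:fourier}(1) show that each $d_m$ has non-negative coefficients, and so has no zeros in $(0,\infty)$. Then \eqref{eq:edge} continues analytically along $(0,\infty)$. By Lemma \ref{lma:fourier}(3) and gauge invariance, $W(z)$ extends holomorphically to $\C^*$ for every field. Taking the logarithmic derivative of \eqref{eq:edge} identifies the number in the statement with the residue of $W'/W$ at $z_0$.
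\endproof

\proof[Proof of necessity in Theorem \ref{thm:main}]
We have to show that $\mu_j\in\Z$. As $d_m=d_{-m}$ in the gauge model, it suffices to find a field for which $d_{m_j}$ has a simple zero in $\C^*$ that is not a zero of any other $d_{m_i}$.

Partition the vertices of $\Gamma$ into plaquettes in the directions $0$ and $1$, one of which, say $\Box$, contains $e$. Orient each of the other plaquettes cyclically, and give every step along such a cycle the holonomy $\zeta$. Put $L=1$ on all remaining edges. Then $\det(m-iD(z))$ is a Laurent polynomial in $\zeta$ of degree $|\Gamma|-4$. Its top coefficient comes from the permutations that move every vertex outside $\Box$ along its cycle. Up to a non-zero constant, it is therefore the determinant on $\Box$ alone, namely
\begin{equation}\label{eq:plaquette}
m^4+m^2+\tfrac1{16}(2+z+z^{-1}).
\end{equation}
For $m>0$ this has two simple zeros in $\C^*$, and different values of $m$ give disjoint pairs of zeros.

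Now regard $zd_{m_j}(z)$ as a quadratic polynomial in $z$. Its extreme coefficients, its discriminant, and its resultants with the other $zd_{m_i}(z)$ are Laurent polynomials in $\zeta$. By \eqref{eq:plaquette} each has a non-zero top coefficient. All but countably many $\zeta\in U(1)$ thus give a field as required, and $e^{-\Psi_0}\in\LP$.
\endproof

\proof[Proof of necessity in Theorem \ref{thm:higgs}]
A constant Higgs field $\Phi=v$ adds $v^2$ to $D^2$. So Theorem \ref{thm:main} applies to $\Psi(u+v^2)$ for every real $v$. It follows that $\Psi$ is real analytic on $(0,\infty)$, and hence equal to $\Psi_0$ on $[0,\infty)$.

Take the field of the previous proof, with $\eps\Phi=1$ at one vertex of $\Box$ and $\Phi=0$ elsewhere. This adds $-i(m^3+m/2)$ to \eqref{eq:plaquette}. The zeros are again simple, and they are now different for all real $m\neq0$, including $m$ and $-m$. For generic $\zeta$, the function $d_{m_j}$ thus has a simple zero that is not a zero of $d_{-m_j}$ or of any other $d_{\pm m_i}$. Lemma \ref{lma:residue} gives $\mu_j/2\in\Z$, which means that $e^{-\Psi_0/2}\in\LP$.
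\endproof

\section{The spectral action in the continuum}\label{sec:cont}
One might hope that the violation of positivity in Corollary \ref{corl:cutoff} disappears as the lattice spacing tends to zero. We show that for Schwartz cutoffs it is present in the continuum action itself.

\subsection{Cutoff functions on the torus}
Let $M$ be a rectangular flat four-torus, with any spin structure and with time circle of length $T$. For a real one-form $A$ put $D_A=\sum_\mu\gamma_\mu(-i\partial_\mu+A_\mu)$. Let $\theta$ be the reflection $t\mapsto-t$, and let $\X_+$ be the space of smooth one-forms with compact support in $0<t<T/2$. The analogue of Definition \ref{defn:rp} is that
\begin{equation}\label{eq:cont}
K(A',A)=\exp\big(-\tr f(D_{\theta^*A'+A})\big)
\end{equation}
be a positive kernel on $\X_+$. This is a weak requirement. Since the fields vanish near the reflection planes, every reflection invariant local action satisfies it, with a kernel of the form $r(A')r(A)$. For the same reason, adding local counterterms to an action does not affect whether it holds.

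\begin{thm}\label{thm:cont}
Let $f$ be a real even Schwartz function. If the kernel \eqref{eq:cont} is positive on a sequence of tori all of whose sides tend to infinity, then $f=0$.
\end{thm}
\proof
Write $f(x)=F(x^2)$, where $F$ is smooth and rapidly decreasing on $[0,\infty)$. Let $D$ be the free Dirac operator, and take $A=\alpha(t)\,dx^1$ with $\alpha\in C_c^\infty(\R)$ real. In terms of the eigenvalues $\lambda_i$ of $D$, the second variation of $\tr f(D)$ in the bounded direction $B=\alpha\gamma_1$ is (cf.\ \cite{vS})
$$
\sum_{i,j}f'[\lambda_i,\lambda_j]\,|B_{ij}|^2=2\tr F'(D^2)B^2+\sum_{i,j}F'[\lambda_i^2,\lambda_j^2]\,|(DB+BD)_{ij}|^2 .
$$
Divide by the spatial volume and let the torus grow. The Riemann sums converge to $\int\Pi(\omega)|\hat\alpha(\omega)|^2\frac{d\omega}{2\pi}$, where
$$
\Pi(\omega)=4\int_{\R^4}\Big(2F'(p^2)+(4p_1^2+\omega^2)\,F'[p^2,(p+\omega\hat0)^2]\Big)\frac{d^4p}{(2\pi)^4}.
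$$
Insert $F'[u,u']=\int_0^1F''(su+(1-s)u')\,ds$ and complete the square in $p$. With $v=s(1-s)\omega^2$ we obtain
\begin{equation}\label{eq:Pi}
\Pi(\omega)=\frac1{4\pi^2}\int_0^1\Big(\omega^2F(v)-2\int_0^vF\Big)ds=\frac1{\pi^2}\int_0^1vF(v)\,ds .
\end{equation}
The first expression is the form factor of \cite{ILV}, multiplied by $\omega^2$ and a constant. The second follows from it on integrating by parts in $s$. It shows that $\Pi$ is even, continuous and bounded, and that it vanishes both at zero and at infinity.

As in the proof of Proposition \ref{prop:pick}, positivity of the kernel implies that the mixed second variation in the directions $\alpha(-t)$ and $\alpha(t)$ is non-positive when $\alpha$ is supported in $t>0$. That is,
$$
-\int\Pi(\omega)\,\hat\alpha(\omega)^2\,d\omega\geq0 .
$$
Since $\Pi$ is bounded, this extends to all real $\alpha\in L^2(0,\infty)$. For $\alpha(t)=e^{-yt}$ we have $-\operatorname{Re}\hat\alpha(\omega)^2=\partial_y\big(y/(y^2+\omega^2)\big)$. Hence the Poisson integral
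$$
\int\frac{y\,\Pi(\omega)}{y^2+\omega^2}\,d\omega
$$
is non-decreasing in $y>0$. It tends to zero both as $y\to0$ and as $y\to\infty$, so it vanishes identically. Uniqueness of the Stieltjes transform gives $\Pi=0$. Finally, a change of variables in \eqref{eq:Pi} yields
$$
\Pi(\omega)=\frac1{\pi^2|\omega|}\int_0^{\omega^2/4}\frac{vF(v)}{\sqrt{\omega^2/4-v}}\,dv ,
$$
and Abel's integral transform is injective. Thus $F=0$.
\endproof

\begin{rem}
Pointwise limits of positive kernels are positive. So no regularization that is reflection positive in our sense can have weights converging on smooth fields to $e^{-\tr f(D_A)}$, for $f\neq0$ as above, even up to local counterterms.

The theorem also covers almost-commutative models. Freeze the metric, set the scalar fields to zero, and restrict to a $U(1)$ subgroup that acts on the finite Hilbert space with charges $q_i$, not all zero. This multiplies $\Pi$ by $\sum_iq_i^2$ and leaves the proof unchanged.
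\end{rem}

\subsection{Further questions}
Our results concern the full spectral action. They do not restrict the use of the first terms of its asymptotic expansion as an effective Lagrangian, since those terms are local.

On the lattice, we have not treated reflections in lattice planes, nor the weaker condition of positivity on gauge invariant functions alone. For the latter the answer has to be different, because multiplying $L_{x,\mu}$ by $\eta_\mu(x)$ preserves that condition and changes the sign of the Wilson action. In the continuum, it would be interesting to extend Theorem \ref{thm:cont} to regularized traces of functions of polynomial growth. Theorem \ref{thm:main} suggests that, up to local terms, only fermion determinants will survive.

\end{document}
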